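\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PV}{\operatorname{P.V.}}
\newcommand{\pmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The Exact Formula for Weight Zero Mixed False Modular Forms]{A Short Proof of the Exact Formula for Weight Zero Mixed False Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Cesana's exact formula for the Fourier coefficients of a family of weight zero mixed false modular forms from Rademacher's series for the partition function, by Fourier inversion. The proof uses no modular completion, no Mordell-type integral, and no Circle Method in weight zero. The required bound on Kloosterman sums is obtained without distinguishing cases.
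\end{abstract}

\maketitle

\section{Introduction and statement of results}

Bringmann and Nazaroglu \cite{BN} found modular completions of \textit{false theta functions} such as
\[
F_{j,N}(\tau)\coloneqq\sum_{m\equiv j\pmod{2N}}\sgn(m)\,q^{\frac{m^2}{4N}}.
\]
Throughout, $N\ge2$ and $1\le j\le N-1$ are integers, $e(x)\coloneqq e^{2\pi ix}$, and $q\coloneqq e(\tau)$ with $\tau\in\mathbb H$. Division by Dedekind's function $\eta(\tau)\coloneqq q^{1/24}\prod_{n\ge1}(1-q^n)$ produces the weight zero \textit{mixed false modular forms}
\[
\frac{F_{j,N}(\tau)}{\eta(\tau)}\eqqcolon q^{\frac{j^2}{4N}-\frac1{24}}\sum_{n\ge0}a_{j,N}(n)q^n,
\]
which occur as characters of modules of singlet vertex algebras \cite{CM}.

The model for all exact formulae is Rademacher's series for the partition function \cite{Ra}. For $n\ge1$ it reads
\begin{equation}\label{rad}
p(n)=\frac{2\pi}{(24n-1)^{\frac34}}\sum_{k\ge1}\frac{A_k(n)}{k}I_{\frac32}\left(\frac{\pi\sqrt{24n-1}}{6k}\right),
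\quad
A_k(n)\coloneqq\sum_{\substack{0\le h<k\\ \gcd(h,k)=1}}e^{\pi is(h,k)}e\left(-\frac{nh}{k}\right).
\end{equation}
Here $I_\alpha$ is the modified Bessel function and $s(h,k)\coloneqq\sum_{t=1}^{k-1}\frac tk(\frac{ht}k-\lfloor\frac{ht}k\rfloor-\frac12)$.

Cesana \cite{Ce} proved an analogue of \eqref{rad} for $a_{j,N}(n)$. To state it, write a matrix in $\mathrm{SL}_2(\Z)$ with lower left entry $k>0$ as
\[
M=\begin{pmatrix}h'&-\frac{hh'+1}{k}\\k&-h\end{pmatrix},\qquad hh'\equiv-1\pmod k.
\]
We recall that
\begin{equation}\label{eta}
\eta(M\tau)=\nu_\eta(M)(k\tau-h)^{\frac12}\eta(\tau),\qquad
\nu_\eta(M)\coloneqq e^{\pi is(h,k)}e\left(\frac{h'-h}{24k}-\frac18\right).
\end{equation}
Let $\sum_m'$ denote a sum over the $k$ classes $m\pmod{2Nk}$ with $m\equiv j\pmod{2N}$, and put
\[
g\coloneqq n+\frac{j^2}{4N}-\frac1{24}.
\]
For $1\le r\le N-1$ and $\kappa\in\Z$, the multiplier and the \textit{Kloosterman sum} of \cite{Ce} are
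\begin{align}
\chi_{j,r}(N,M)&\coloneqq\nu_\eta(M)\,e^{\frac{3\pi i}4}\sqrt{\frac2{Nk}}\,\sideset{}{'}\sum_m e\left(\frac{hm^2-h'r^2}{4Nk}\right)\sin\left(\frac{\pi rm}{Nk}\right),\label{chi}\\
K_{k,j,N}(n,r,\kappa)&\coloneqq\sum_{\substack{0\le h<k\\ \gcd(h,k)=1}}\chi_{j,r}(N,M)\,e\left(\left(\frac{(2N\kappa+r)^2}{4N}-\frac1{24}\right)\frac{h'}k-\frac{gh}k\right).\label{K}
\end{align}
The purpose of this paper is to give a short proof of Cesana's formula.

\begin{theorem}\label{main}
Let $n\ge1$, or more generally let $n\ge0$ and $g\ne0$. Then
\begin{multline*}
a_{j,N}(n)=-\frac{2\pi i}{\sqrt g}\sum_{k\ge1}\sum_{r=1}^{N-1}\sum_{\kappa=0}^{k-1}\frac{K_{k,j,N}(n,r,\kappa)}{k^2}\\
\times\PV\int_{-\sqrt{\frac1{24N}}}^{\sqrt{\frac1{24N}}}\sqrt{\tfrac1{24}-Nx^2}\,\cot\left(\pi\left(-\frac xk+\frac\kappa k+\frac r{2Nk}\right)\right)I_1\left(\frac{4\pi\sqrt g}{k}\sqrt{\tfrac1{24}-Nx^2}\right)dx,
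\end{multline*}
and the triple series converges absolutely.
\end{theorem}

\begin{remarks}
(1) The case $n\ge1$ and $\sqrt{N/6}\notin\Z$ is \cite[Theorem 1.1]{Ce}. Whether the second condition can be dropped is asked in \cite[Section 6]{Ce}. When it fails, a pole of the cotangent lies at an endpoint, where it is cancelled by a zero of the other factors.

(2) The value $n=0$, which is excluded in \cite{Ce}, is covered unless $N=6j^2$. If $g<0$, either square root of $g$ may be taken, provided that it is used in both places.
\end{remarks}

The one estimate of arithmetic nature that we need is the following. For $n\ge1$ it gives $O_{N,\varepsilon}(n^{1/2}k^{1/2+\varepsilon})$, so it contains \cite[Theorem 1.2]{Ce}.

\begin{theorem}\label{bound}
Let $v\coloneqq24Ng\in\Z$. For every $\varepsilon>0$,
\[
K_{k,j,N}(n,r,\kappa)=O_{N,\varepsilon}\left(\gcd(v,k)^{\frac12}k^{\frac12+\varepsilon}\right).
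\]
\end{theorem}

We deduce it from the bound of Weil and Estermann for ordinary Kloosterman sums.

\begin{lemma}[see {\cite[Corollary 11.12]{IK}}]\label{weil}
For $a,b\in\Z$, $c\in\N$, and $\varepsilon>0$ we have
\[
S(a,b;c)\coloneqq\sum_{\substack{d\pmod c\\ d\bar d\equiv1\pmod c}}e\left(\frac{a\bar d+bd}{c}\right)=O_\varepsilon\left(\gcd(a,b,c)^{\frac12}c^{\frac12+\varepsilon}\right).
\]
\end{lemma}

The proof in \cite{Ce} starts from the completion of $F_{j,N}$ and turns the obstruction to modularity into Mordell-type integrals. It then applies the Circle Method, which in weight zero calls for incomplete Kloosterman sums and for estimates of singular integrals on each piece of each Farey arc. Jennings-Shaffer and Uncu recently returned to these functions in \cite[Section 8.4]{JU}. The method outlined in their introduction also starts from a completion and its transformation law, followed by Poincar\'e series or a Farey dissection. Our comparison with \cite{JU} rests on that outline only, and we claim no priority for the extensions in the remarks above.

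We start instead from the finite sum obtained by multiplying out the two $q$-series. Let $\delta(m)\coloneqq\pm1$ if $m\equiv\pm j\pmod{2N}$ and $\delta(m)\coloneqq0$ otherwise. Then
\begin{equation}\label{conv}
a_{j,N}(n)=\sum_{m=1}^X\delta(m)\,p(n_m),\qquad n_m\coloneqq n-\frac{m^2-j^2}{4N},
\end{equation}
for every integer $X\ge\sqrt{4Nn+j^2}$. Here $p(\ell)\coloneqq0$ for $\ell<0$, and terms with $\delta(m)=0$ are always read as zero. The idea is to insert Rademacher's series into every term of \eqref{conv}, \emph{including the vanishing terms with $n_m<0$}, and to let $X\to\infty$. The three ingredients of Theorem \ref{main} then appear as Fourier transforms in $m$: the function $I_{3/2}$ gives $I_1$, the sum $A_k$ gives $K_{k,j,N}$, and the restriction to $m\ge1$ gives the cotangent.

The individual tools are classical and are credited where they occur. Sums like \eqref{conv} have been used before to obtain asymptotics for ranks and cranks from those of $p(n)$, for example in \cite{Zh}.

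Section \ref{sec:fourier} computes the first two Fourier transforms. Theorem \ref{bound} is proved in Section \ref{sec:bound} and Theorem \ref{main} in Section \ref{sec:main}. The last two sections contain a numerical check and two questions.

\section{Rademacher's Series and its Fourier Transforms}\label{sec:fourier}

\subsection{Rademacher's series at all integers}
As in \cite{GO}, we use the entire functions
\[
L_\alpha(y)\coloneqq\sum_{t\ge0}\frac{y^t}{t!\,\Gamma(t+\alpha+1)},\qquad\text{for which}\qquad I_\alpha(z)=\left(\frac z2\right)^\alpha L_\alpha\left(\frac{z^2}4\right).
\]
In this notation \eqref{rad} is true for all integers. This is known, being the case $f=1/\eta$ of Gun and Oesterl\'e's \cite[Theorem 4]{GO}. We recall their version of Rademacher's argument, which needs only trivial estimates.

\begin{lemma}\label{allintegers}
For every $\ell\in\Z$ we have
\[
p(\ell)=2\pi\left(\frac\pi{12}\right)^{\frac32}\sum_{k\ge1}\frac{A_k(\ell)}{k^{\frac52}}L_{\frac32}\left(\frac{\pi^2}{6k^2}\left(\ell-\frac1{24}\right)\right).
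\]
\end{lemma}

\begin{proof}
With $y\coloneqq\ell-\frac1{24}$ we have $p(\ell)=\int_i^{i+1}e(-y\tau)\eta(\tau)^{-1}d\tau$, and the integrand has period one. The Ford circle at $\frac hk$ is traced clockwise by $\tau=\frac hk+\frac i{k^2V}$ as $V$ runs from $1-i\infty$ to $1+i\infty$. On it $M\tau=\frac{h'}k+iV$, so \eqref{eta} gives
\[
\frac{e(-y\tau)}{\eta(\tau)}d\tau=\frac{e^{\pi is(h,k)}e\left(-\frac{\ell h}k\right)}{i(kV)^{\frac52}}\,e^{\frac{\pi V}{12}+\frac{2\pi y}{k^2V}}\sum_{t\ge0}p(t)e\left(\frac{th'}k\right)e^{-2\pi tV}dV.
\]
The integral of the absolute value is $O_\ell(k^{-5/2})$, which is summable over the reduced fractions $\frac hk\in[0,1)$. Replace the segment from $i$ to $i+1$ by the path along the upper arcs of the Ford circles with $k\le J$. As $J\to\infty$ these arcs exhaust the circles, so $p(\ell)$ is the sum of the integrals over the complete circles.

The terms with $t\ge1$ integrate to zero, as one sees by moving the line of integration to the right. In the term $t=0$ we expand $e^{2\pi y/(k^2V)}$ as a power series and apply Laplace's formula $\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}V^{-s}e^{\pi V/12}dV=(\frac\pi{12})^{s-1}/\Gamma(s)$, valid for $s>1$. Summing over $h$ gives the claim.
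\end{proof}

\subsection{The Bessel function}
Put $x_0\coloneqq(24N)^{-1/2}<\frac14$ and $w(x)\coloneqq\frac1{24}-Nx^2$. For $|x|\le x_0$ let
\begin{equation}\label{W}
W_k(x)\coloneqq\frac{\sqrt{w(x)}}{\sqrt g}I_1\left(\frac{4\pi\sqrt g}k\sqrt{w(x)}\right)=\frac{2\pi w(x)}kL_1\left(\frac{4\pi^2g\,w(x)}{k^2}\right),
\end{equation}
and let $W_k(x)\coloneqq0$ for $|x|>x_0$. The second expression shows that $kW_k$ vanishes at $\pm x_0$ and that its derivative on $(-x_0,x_0)$ is bounded independently of $k$. Hence $W_k$ is an even Lipschitz function on $\R$, with Lipschitz constant $O_{n,N}(1/k)$.

\begin{lemma}\label{bessel}
For all $m\equiv\pm j\pmod{2N}$ we have
\[
p(n_m)=2\pi\sqrt{2N}\sum_{k\ge1}\frac{A_k(n_m)}{k^{\frac32}}\int_\R W_k(x)\cos\left(\frac{2\pi mx}k\right)dx.
\]
\end{lemma}

\begin{proof}
We need a case of Sonine's second finite integral \cite[Section 12.13]{Wa}, which is quickly verified. From
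\[
\cos(2zt)=\sqrt\pi\sum_{b\ge0}\frac{(-z^2t^2)^b}{b!\,\Gamma(b+\frac12)}
\quad\text{and}\quad
\int_{-1}^1(1-t^2)^{a+1}t^{2b}dt=\frac{\Gamma(a+2)\Gamma(b+\frac12)}{\Gamma(a+b+\frac52)}
\]
we get, for all $y,z\in\C$,
\[
\int_{-1}^1(1-t^2)L_1\left(y(1-t^2)\right)\cos(2zt)\,dt=\sqrt\pi\sum_{a,b\ge0}\frac{y^a(-z^2)^b}{a!\,b!\,\Gamma(a+b+\frac52)}=\sqrt\pi\,L_{\frac32}(y-z^2).
\]
Take $y=\frac{\pi^2g}{6k^2}$, $z=\frac{\pi mx_0}k$, and $x=x_0t$. Since $w(x)=\frac{1-t^2}{24}$ and $g-\frac{m^2}{4N}=n_m-\frac1{24}$, this becomes
\[
\int_\R W_k(x)\cos\left(\frac{2\pi mx}k\right)dx=\frac1{k\sqrt{2N}}\left(\frac\pi{12}\right)^{\frac32}L_{\frac32}\left(\frac{\pi^2}{6k^2}\left(n_m-\frac1{24}\right)\right).
\]
Now apply Lemma \ref{allintegers}.
\end{proof}

\subsection{The Kloosterman sum}
For fixed $M$ and for $\mu\in\Z$ consider the Gauss sum
\[
G(\mu)\coloneqq\sideset{}{'}\sum_m e\left(\frac{hm^2+2\mu m-h'\mu^2}{4Nk}\right).
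\]
We never need its value. The substitution $(m,\mu)\mapsto(m+2Nh',\mu+2N)$ changes the numerator by $4N(hh'+1)(m+Nh')$, a multiple of $4Nk$, so $G$ has period $2N$. Therefore
\[
\Psi(\mu)\coloneqq\frac{G(\mu)-G(-\mu)}{i\sqrt{2Nk}}=\sqrt{\frac2{Nk}}\,\sideset{}{'}\sum_m e\left(\frac{hm^2-h'\mu^2}{4Nk}\right)\sin\left(\frac{\pi\mu m}{Nk}\right)
\]
is odd and has period $2N$. In particular it vanishes if $N\mid\mu$. Definition \eqref{chi} now reads
\begin{equation}\label{chipsi}
\chi_{j,r}(N,M)=\nu_\eta(M)e^{\frac{3\pi i}4}\Psi(r)=ie^{\pi is(h,k)}e\left(\frac{h'-h}{24k}\right)\Psi(r).
\end{equation}

\begin{lemma}\label{dft}
The summand in \eqref{K} depends only on $h$ modulo $k$, and not on the choice of $h'$. Moreover, for all $m\in\Z$,
\[
\delta(m)A_k(n_m)=-\frac{2i}{\sqrt{2Nk}}\sum_{r=1}^{N-1}\sum_{\kappa=0}^{k-1}K_{k,j,N}(n,r,\kappa)\sin\left(\frac{2\pi m}k\left(\kappa+\frac r{2N}\right)\right).
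\]
\end{lemma}

\begin{proof}
For every $\mu\in\Z$ the definition of $\Psi$ gives
\begin{equation}\label{summand}
ie^{\pi is(h,k)}e\left(\frac{\mu^2h'}{4Nk}-\left(g+\frac1{24}\right)\frac hk\right)\Psi(\mu)
=\frac{2i}{\sqrt{2Nk}}\sideset{}{'}\sum_m e^{\pi is(h,k)}e\left(-\frac{n_mh}k\right)\sin\left(\frac{\pi\mu m}{Nk}\right).
\end{equation}
If $\mu=2N\kappa+r$, then $\Psi(\mu)=\Psi(r)$, and by \eqref{chipsi} the left-hand side is the summand in \eqref{K}. The first claim can be read off from the right-hand side.

The function $c(m)\coloneqq\delta(m)A_k(n_m)$ is odd and has period $2Nk$. Its discrete Fourier transform is therefore the odd function
\[
\widehat c(\mu)\coloneqq\frac1{\sqrt{2Nk}}\sum_{m\pmod{2Nk}}c(m)e\left(\frac{\mu m}{2Nk}\right)=\frac{2i}{\sqrt{2Nk}}\sideset{}{'}\sum_mA_k(n_m)\sin\left(\frac{\pi\mu m}{Nk}\right).
\]
This is the sum of \eqref{summand} over $h$. Hence
\[
\widehat c(2N\kappa+r)=K_{k,j,N}(n,r,\kappa),\qquad\widehat c(\mu)=0\quad\text{if }N\mid\mu.
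\]
The numbers $\pm(2N\kappa+r)$ with $1\le r\le N-1$ and $0\le\kappa\le k-1$ represent each class modulo $2Nk$ that is not divisible by $N$ exactly once. The second claim is thus the Fourier inversion formula, with the terms $\mu$ and $-\mu$ combined.
\end{proof}

\section{Proof of Theorem \ref{bound}}\label{sec:bound}

As in \cite{Ce}, we pass to a larger modulus and detect congruences by additive characters. The evaluation of the multiplier and the case analysis of \cite[Section 3]{Ce} are replaced by the next lemma.

\subsection{The multiplier}
We use the classical transformation law of unary theta series \cite[Proposition 2.1]{Sh}. If $t\in\N$, $\rho\in\Z$, $\nu\in\{0,1\}$, and $\theta(\tau)=\sum_{m\equiv\rho\pmod{2t}}m^\nu q^{m^2/(4t)}$, then
\begin{equation}\label{theta}
\theta(\gamma\tau)=\left(\frac cd\right)(c\tau+d)^{\nu+\frac12}\theta(\tau)\qquad\text{for all }\gamma=\pmat{a&b\\c&d}\in\Gamma(4t).
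\end{equation}
Here $(\frac cd)$ is the extended Jacobi symbol and $\Gamma(4t)$ is the principal congruence subgroup.

\begin{lemma}\label{congruence}
For fixed $j$, $r$, and $N$, the number $\chi_{j,r}(N,M)$ depends only on $M$ modulo $24N$. In particular it is $O_N(1)$.
\end{lemma}

\begin{proof}
Let $f_r(\tau)\coloneqq\sum_{m\equiv r\pmod{2N}}mq^{m^2/(4N)}$, so that $f_{-r}=-f_r$ and $f_0=f_N=0$. Write $\tau=\frac hk+iz$, so that $M\tau=\frac{h'}k+\frac i{k^2z}$. The Fourier transform of $xe^{-\pi\alpha x^2}$ is $-i\alpha^{-3/2}\xi e^{-\pi\xi^2/\alpha}$. Poisson summation on each class modulo $2Nk$, with $\alpha=\frac z{2N}$, therefore gives
\[
f_j(\tau)=\frac{(kz)^{-\frac32}}{i\sqrt{2Nk}}\sum_{\mu\in\Z}\mu\,G(\mu)\,e\left(\frac{\mu^2}{4N}M\tau\right)=(kz)^{-\frac32}\sum_{r=1}^{N-1}\Psi(r)f_r(M\tau).
\]
Put $\phi_r\coloneqq f_r/\eta$ and let $(\phi|M)(\tau)\coloneqq(k\tau-h)^{-1}\phi(M\tau)$ be the usual action in weight one. As $k\tau-h=ikz$, equations \eqref{eta} and \eqref{chipsi} turn the last identity into
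\begin{equation}\label{weightone}
\phi_j=\sum_{r=1}^{N-1}\chi_{j,r}(N,M)\,\phi_r|M.
\end{equation}

By Euler's pentagonal number theorem, $\eta$ is the difference of the series $\theta$ with $t=6$, $\nu=0$, and $\rho=1,5$. So \eqref{theta} shows that $\phi_r$ is invariant in weight one under $\Gamma(24N)$. Thus $\phi_r|M$ depends only on $M$ modulo $24N$. The functions $f_1,\dots,f_{N-1}$ have distinct leading exponents, so the $\phi_r|M$ are linearly independent. Hence they determine the coefficients in \eqref{weightone}.
\end{proof}

\subsection{Reduction to ordinary Kloosterman sums}
Put $Q\coloneqq24N$ and $u\coloneqq6(2N\kappa+r)^2-N$. The summand in \eqref{K} is then $\chi_{j,r}(N,M)e(\frac{uh'-vh}{Qk})$. By the first part of Lemma \ref{dft} we may take $h=-d$ and $h'=\bar d$, where $d$ is a unit modulo $Qk$ and $d\bar d\equiv1\pmod{Qk}$. Each unit modulo $k$ has exactly $\varphi(Qk)/\varphi(k)$ such lifts, where $\varphi$ is Euler's function.

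With this choice $M\equiv\pmat{\bar d&0\\k&d}\pmod Q$. By Lemma \ref{congruence} the multiplier is, for fixed $k$, a function of $d$ modulo $Q$ of size $O_N(1)$. We extend this function by zero to the non-units and write it as $\sum_{\lambda=0}^{Q-1}b_\lambda e(\frac{\lambda d}Q)$ with $b_\lambda=O_N(1)$. Then
\[
K_{k,j,N}(n,r,\kappa)=\frac{\varphi(k)}{\varphi(Qk)}\sum_{\lambda=0}^{Q-1}b_\lambda\,S(u,v+\lambda k;Qk).
\]
Since $\gcd(v+\lambda k,Qk)\le Q\gcd(v,k)$, Theorem \ref{bound} follows from Lemma \ref{weil}.\qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{The principal value integral}
For $k,X\in\N$ and $\beta\in\R$ define
\[
U_{k,X}(\beta)\coloneqq2\sum_{m=1}^X\sin\left(\frac{2\pi m\beta}k\right)\int_\R W_k(x)\cos\left(\frac{2\pi mx}k\right)dx.
\]
This is a partial sum of a conjugate Fourier series. We treat it as in the proof of Dini's test \cite[Chapter II]{Zy}, keeping track of $k$.

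\begin{lemma}\label{dini}
Uniformly in $k$, $X$, and $\beta$ we have
\[
U_{k,X}(\beta)=O_{n,N}\left(\frac1{1+\operatorname{dist}(\beta,k\Z)}\right).
\]
Furthermore,
\[
\lim_{X\to\infty}U_{k,X}(\beta)=\PV\int_{-x_0}^{x_0}W_k(x)\cot\left(\frac{\pi(\beta-x)}k\right)dx.
\]
\end{lemma}

\begin{proof}
Everything has period $k$ in $\beta$, so we may assume that $|\beta|\le\frac k2$. Consider the conjugate Dirichlet kernel
\[
D(t)\coloneqq2\sum_{m=1}^X\sin\left(\frac{2\pi mt}k\right)=\frac{\cos\left(\frac{\pi t}k\right)-\cos\left(\frac{(2X+1)\pi t}k\right)}{\sin\left(\frac{\pi t}k\right)}.
\]
Since $W_k$ is even and $D$ is odd,
\begin{equation}\label{U}
U_{k,X}(\beta)=\int_\R W_k(x)D(\beta-x)\,dx=\int_0^\infty H(t)\left(\cos\left(\frac{\pi t}k\right)-\cos\left(\frac{(2X+1)\pi t}k\right)\right)dt,
\end{equation}
where
\[
H(t)\coloneqq\frac{W_k(\beta-t)-W_k(\beta+t)}{\sin\left(\frac{\pi t}k\right)}.
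\]
For $t>0$ the numerator of $H$ vanishes unless $\left|t-|\beta|\right|\le\frac14$. In that range $t\le\frac{3k}4$, and so $\sin(\frac{\pi t}k)\gg\frac tk$. The Lipschitz bound and the support of $W_k$ show that the numerator is $O_{n,N}(\min(t,1)/k)$. Thus $H$ is supported in an interval of length at most $\frac12$, on which
\[
H(t)\ll_{n,N}\min\left(1,\frac1t\right)\ll\frac1{1+|\beta|}.
\]
This proves the first claim. By the Riemann--Lebesgue lemma, \eqref{U} tends to $\int_0^\infty H(t)\cos(\frac{\pi t}k)dt$. This is the stated principal value, with the points $x=\beta-t$ and $x=\beta+t$ taken together.
\end{proof}

\subsection{Combining the results}
Insert Lemma \ref{bessel} into the finite sum \eqref{conv} and apply Lemma \ref{dft}. For every large $X$ we obtain the identity
\begin{equation}\label{final}
a_{j,N}(n)=-2\pi i\sum_{k\ge1}\sum_{r=1}^{N-1}\sum_{\kappa=0}^{k-1}\frac{K_{k,j,N}(n,r,\kappa)}{k^2}\,U_{k,X}\left(\kappa+\frac r{2N}\right).
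\end{equation}
Since $g\ne0$, we have $\gcd(v,k)\le|v|$. By Theorem \ref{bound} and Lemma \ref{dini}, the term with indices $(k,r,\kappa)$ is
\[
O_{n,N,\varepsilon}\left(\frac{k^{-\frac32+\varepsilon}}{1+\min(\kappa,k-\kappa)}\right),
\]
uniformly in $X$. The sum of this majorant over $r$ and $\kappa$ is $O_{n,N,\varepsilon}(k^{-3/2+\varepsilon}\log(2k))$, which is summable over $k$ for $\varepsilon<\frac12$. By dominated convergence we may let $X\to\infty$ term by term in \eqref{final}, and the resulting series converges absolutely. By Lemma \ref{dini} and \eqref{W} it is the series of Theorem \ref{main}.\qed

\section{Numerical Results}

The proof shows that the $k$-th term in Theorem \ref{main} is the sum over all $m\ge1$ of $\delta(m)$ times the $k$-th term of Rademacher's series for $p(n_m)$. This allows a check of the normalization, which plays no role in the proof. For $(j,N,n)=(1,3,3)$ and $k=1$, the sums over $m\le X$ are as follows, rounded to two decimals.
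\[
\begin{array}{c|cccccccc}
X&1&5&7&11&13&17&19&23\\\hline
n_X&3&1&-1&-7&-11&-21&-27&-41\\
\text{sum}&3.11&1.98&2.27&2.30&2.32&2.33&2.32&2.32
\end{array}
\]
The value computed from the integral in \cite[Section 5]{Ce} is $2.3181\ldots$. The table also shows that the terms with $n_m<0$ contribute for a single $k$, although they cancel in the sum over $k$.

\section{Further Questions}

Our argument leaves two points open.
\begin{enumerate}
\item If $n=0$ and $N=6j^2$, then $g=0$ and Theorem \ref{bound} gives no saving. The second expression in \eqref{W} still makes sense and \eqref{final} still holds. What is the value of the termwise limit in this case?
\item False theta functions of higher depth lead to sums like \eqref{conv} over cones in a lattice. Can exact formulae for their quotients by powers of $\eta$ be derived in the same way?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BN} K. Bringmann and C. Nazaroglu, \emph{A framework for modular properties of false theta functions}, Res. Math. Sci. \textbf{6} (2019), arXiv:1904.05377.
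\bibitem{Ce} G. Cesana, \emph{Fourier coefficients of weight zero mixed false modular forms}, arXiv:2303.14025.
\bibitem{CM} T. Creutzig and A. Milas, \emph{False theta functions and the Verlinde formula}, Adv. Math. \textbf{262} (2014), 520--545.
\bibitem{GO} S. Gun and J. Oesterl\'e, \emph{The circle method and non lacunarity of modular functions}, J. Reine Angew. Math. \textbf{703} (2015), arXiv:1210.5608.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.
\bibitem{JU} C. Jennings-Shaffer and A. K. Uncu, \emph{Agentic $q$-series and modular forms}, arXiv:2612.40125.
\bibitem{Ra} H. Rademacher, \emph{Topics in analytic number theory}, Springer, 1973, Chapter 14.
\bibitem{Sh} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. (2) \textbf{97} (1973), 440--481.
\bibitem{Wa} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.
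\bibitem{Zh} N. H. Zhou, \emph{On the distribution of rank and crank statistics for integer partitions}, Res. Number Theory \textbf{5} (2019).
\bibitem{Zy} A. Zygmund, \emph{Trigonometric series}, Vol. I, 2nd ed., Cambridge University Press, 1959.
\end{thebibliography}

\end{document}
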